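# Freezing of rare regions in a disordered itinerant quantum antiferromagnet with cubic anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the rare regions of a Landau-damped $p$-component antiferromagnet with cubic anisotropy $\lambda$ without perturbation theory. For a lattice version of the action we prove that they freeze for every $p\ge2$ and either sign of $\lambda$. With a Gaussian random mass the ground state is ordered at all couplings. With bounded disorder and weak interactions, order extends to the edge of the Griffiths region. This includes $p>4$, where the one-loop theory predicts a conventional dirty cubic critical point. We also determine the weak-anisotropy limit exactly. A rigid rare region with damping $\beta$ freezes at $\beta_*\simeq(p-1)\pi^{-2}\ln(1/|\lambda|)$, and its frozen moment obeys $M^2\simeq1-\beta_*/\beta$. Consequently the order parameter of a diluted magnet is a power of $|\lambda|$, whose exponent we obtain exactly for rigid clusters.

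## I. Introduction

A magnet with quenched disorder contains arbitrarily large regions that order locally while the bulk does not. These rare regions make the free energy singular throughout a range of parameters, the Griffiths region [1]. At zero temperature they extend infinitely in imaginary time, and they can then control the phase transition itself [2].

Narayanan and Vojta [3] studied this problem for an itinerant antiferromagnet [4] with cubic anisotropy. They represented the rare regions by annealed disorder and performed a one-loop renormalization. For $p<4$ order parameter components they found runaway flow, whose meaning they left open. For $p>4$ they concluded that the dirty cubic fixed point survives.

Later work showed that the outcome depends on the dynamics of a single region. Landau damping stops large Ising regions from tunneling [5], which smears the transition [6,7]. Strong-disorder renormalization has recently extended this picture to the Ashkin–Teller model [8]. With $O(p)$ symmetry the regions keep fluctuating, which leads to power-law Griffiths singularities [9] and an infinite-randomness critical point [10].

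The classification in Ref. [9] suggests that a cubic magnet, having a discrete symmetry, behaves like an Ising magnet. That argument is heuristic, and it does not say how large a region must be to freeze when the anisotropy is weak. The rigorous theory of inverse-square chains [11–14] does not settle these questions either. It treats Ising and Potts spins, largely through correlation inequalities that are not known for the $p$-component cubic model.

This paper answers three questions.

1. Do the rare regions freeze in the full interacting model, including $p>4$? They do (Theorem 1).
2. Where does a weakly anisotropic region freeze, and with what moment? Theorem 2 gives both, with exact constants.
3. How does order emerge from the isotropic Griffiths phase? It grows as a power of the anisotropy (Theorem 3).

Section II defines the model and proves the first result. Section III develops a renormalization argument with controlled errors and proves the other two. Section IV summarizes the results and their limits.

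## II. Frozen rare regions in the random-mass model

### A. The model

Let $\Omega\subset\mathbb Z^d$ be a box, $d\ge1$. Imaginary time runs over $\mathbb Z_N$, where the inverse temperature $N$ is a power of 2. The field $\phi_{x\tau}\in\mathbb R^p$, $p\geq2$, has weight $e^{-\mathcal S}$ with

$$\mathcal S=\frac\gamma2\sum_xQ(\phi_x)+\sum_\tau E_\Omega(\phi_\tau),\tag{2.1}$$

$$E_\Omega(\phi)=\tfrac12\big(\phi,(t-J\nabla^2)\phi\big)+\sum_xU(\phi_x),\qquad U(\phi)=u|\phi|^4+\lambda\sum_a(\phi^a)^4,$$

$$Q(f)=\sum_{\tau<\tau'}K(\tau-\tau')|f_\tau-f_{\tau'}|^2,\qquad K(\tau)=\sum_{n\in\mathbb Z}(\tau+nN)^{-2}.$$

Here $\gamma,J>0$, $\nabla^2$ is the Dirichlet lattice Laplacian, and the masses $t_x$ are independent and identically distributed. The Fourier symbol of $Q$ is $\hat Q(\omega)=\pi|\omega|-\omega^2/2$. Thus (2.1) is the action of Ref. [3] with a lattice cutoff.

We assume $\lambda\ne0$ and stability, $u_*=\min_{|\phi|=1}U>0$. The minimizing unit vectors $\hat n$ are the *easy directions*. They are the diagonals for $\lambda>0$ and the axes for $\lambda<0$. Let $\mathcal E$ be the set of unit vectors along the axes for $\lambda>0$, and along the diagonals for $\lambda<0$. Then

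$$|e\cdot\hat n|=p^{-1/2}\quad(e\in\mathcal E),\qquad \frac1{|\mathcal E|}\sum_{e\in\mathcal E}(e\cdot w)^2=\frac{|w|^2}p.\tag{2.2}$$

Adding $-h\sum\phi^1_{x\tau}$ to the action defines $Z(h)$. The spontaneous staggered magnetization is

$$m=\lim_{h\downarrow0}\ \liminf_{\Omega\uparrow\mathbb Z^d}\ \liminf_{N\to\infty}\frac{[\ln Z(h)/Z(0)]_{\rm dis}}{hN|\Omega|}.$$

**Theorem 1.** *Let $p\geq2$, $d\geq1$ and $\lambda\neq0$.*

*(a) If $t_x$ is unbounded below and has finite moments, then $m>0$. This includes Gaussian disorder with any mean and any nonzero variance.*

*(b) Suppose the support of $t_x$ has finite endpoints $t_-<0<t_+$. Put $(u,\lambda)=g(u_0,\lambda_0)$. Then $m>0$ for all $0<g<g_0$, where $g_0>0$ depends on the disorder only through $t_\pm$.*

*(c) If $t_x\ge t_->0$ and $u\ge0$, then $m=0$.*

For $u\geq 0$, parts (b) and (c) place the weak-coupling onset of order at $t_-=0$. This is the edge of the Griffiths region, however dilute the favorable sites are.

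### B. Reflection positivity in imaginary time

A *block* of length $\ell$, always a power of 2, is an interval in the regular tiling of the time axis. We write $X_I$ for the average of $X_\tau$ over $I$. The letters $c,C$ denote positive constants.

The kernel $K$ is reflection positive, and the disorder is static. Regarding each time slice as one spin, we may therefore use two standard inequalities [15] for every disorder realization.

*Gaussian domination.* Let $X_\tau=e\cdot\phi_{x\tau}$ with $|e|=1$, and let $\beta=\gamma$. For $\sum_\tau f_\tau=0$,

$$\big\langle e^{(f,X)}\big\rangle\le e^{(f,Q^{-1}f)/2\beta}.\tag{2.3}$$

The same bound holds for vector-valued sources.

*Chessboard estimate.* For nonnegative functions $F_I$ of a block that are invariant under time reversal,

$$\Big\langle\prod_IF_I(\phi|_I)\Big\rangle\le\prod_I\Big\langle\prod_{I'}F_I(\phi|_{I'})\Big\rangle^{\ell/N}.\tag{2.4}$$

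Call a family of events *$\epsilon$-sparse* if any $k$ of them occur together with probability at most $\epsilon^k$. We need three rules.

**(S1)** Suppose a reversal-invariant event occurs simultaneously in all blocks with probability at most $\epsilon^{N/\ell}$. Then its translates are $\epsilon$-sparse, by (2.4).

**(S2)** The termwise union of an $\epsilon$-sparse and an $\epsilon'$-sparse family is $(\sqrt\epsilon+\sqrt{\epsilon'})$-sparse. To see this, expand the intersection and use Cauchy–Schwarz.

**(S3)** Consider windows $\mathcal U$ that cover each time at most twice. Let $Q_{\mathcal U}$ be the part of $Q$ with both times in $\mathcal U$. Give each window at most $n_Z$ linear functionals with $Z(f)^2\le vQ_{\mathcal U}(f)$. Then the events "$Z(X)\ge a$ for some functional of $\mathcal U$" are $n_Ze^{-\beta a^2/4v}$-sparse. Indeed, a sum of functionals from $k$ different windows has square at most $2kvQ$, so (2.3) and the exponential Markov inequality apply.

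### C. A criterion for freezing

The next lemma shows that an observable which rarely comes near zero cannot tunnel if the damping is strong. The use of growing scale ratios follows the renormalization arguments of Refs. [11,13]. Here sparseness takes the place of independence and correlation inequalities.

**Lemma 1.** *For $0<\xi\le1/2$ there are $\epsilon_0>0$ and $C_0$ with the following property. Suppose $X$ obeys (2.3), $\beta\mu^2\ge C_0$, and the events $|X_I|<\mu$ for blocks of length $\ell$ are $\epsilon_0$-sparse. Then there are lengths $L_k\to\infty$, depending only on $\ell$ and $\xi$, such that*

$$P\big(|X_I|\ge(1-\xi)\mu\big)\ge1-\xi$$

*for every block of length $L_k\le N/4$.*

*Proof.* Rescale to $\mu=1$. Set $L_0=\ell$, $\mu_0=1$, and

$$n_k=n_0+k,\quad b_k=2^{30n_k},\quad L_{k+1}=b_kL_k,\quad\mu_{k+1}=\mu_k-144\,n_k2^{-6n_k}.$$

Choose $n_0\ge3$ so large that all $\mu_k\ge1-\xi$ and $b_0^{-2}\le\xi$. Two adjacent blocks of length $L_k$ form a *defect* unless both averages are at least $\mu_k$, or both are at most $-\mu_k$. It suffices to show that the defects are $b_k^{-2}$-sparse.

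For $k=0$, a defect requires either an average of modulus less than 1 or a difference of at least 2. Adjacent block averages satisfy $(f_I-f_{I'})^2\le4Q_{I\cup I'}(f)$. Rules (S2) and (S3) therefore give the claim for small $\epsilon_0$ and large $C_0$.

For the induction step write $n=n_k$ and $b=b_k$. A window $\mathcal U$ of two adjacent blocks of length $L_{k+1}$ contains $2b$ sub-blocks of length $L_k$. Suppose it has fewer than 12 defects. They cut it into at most 12 runs, and each run of two or more sub-blocks has a definite sign.

One of the 13 ranges $[2^{nj},2^{n(j+1)})$, $0\le j\le12$, contains no run length. Let $s=2^{nj}$ be its lower end. Every run is then either *long*, with at least $2^ns$ sub-blocks, or *short*. The short runs together contain fewer than $12s$ sub-blocks.

If two consecutive long runs have opposite signs, we can detect the wall between them on $n$ scales. Starting at their facing ends, mark successive intervals $A_i$ in one run and $B_i$ in the other, each of $2^is$ sub-blocks, for $0\le i<n$. The diameter of $A_i\cup B_i$ is at most $16|A_i|$. By Cauchy–Schwarz, the functional $Z(f)=\sum_i(f_{A_i}-f_{B_i})$ satisfies

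$$Z(f)^2\le256\,n\,Q_{\mathcal U}(f),\qquad\text{while}\qquad|Z(X)|\ge n.$$

Collect all possible functionals of this form, together with all differences of adjacent sub-block averages, with both signs. There are fewer than $b^3$ of them.

If none reaches $n$, all long runs have the same sign, say positive. Every other sub-block then has average at least $\mu_k-12sn$. Both large blocks have average at least $\mu_k-144ns^2/b\ge\mu_{k+1}$, so the window is not a defect.

A new defect therefore requires either 12 old defects or a functional that reaches $n$. Any set of windows contains a disjoint subset of at least half its size, so the first events are $[(2b)^{12}b^{-24}]^{1/2}$-sparse. The second are $b^3e^{-\beta n/1024}$-sparse by (S3). By (S2), the new defects are sparse with parameter

$$8b^{-3}+b^{3/2}e^{-\beta n/2048}\le2^{-60}b^{-2}=b_{k+1}^{-2},$$

provided $\beta\ge2^{18}$. ∎

### D. Inhomogeneous saddle points and spontaneous order

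We now prove Theorem 1 by applying Lemma 1 to a rare region that remains coupled to the rest of the sample.

**Choice of the region.** In case (a), take a site with $t_x=-v\le-v_0$, and require $t_y\ge-v_0(1+|y-x|)$ at all other sites. For large $v_0$ this has positive probability. Put $B=\{x\}$ and rescale $\phi\to\sqrt v\,\phi$. The weight becomes $e^{-\mathcal S/\hbar}$ with $\hbar=v^{-2}$, and $\gamma,J,t$ are divided by $v$.

In case (b), take a cubic core on which $t_y\le t_-/2$, so large that the lowest Dirichlet eigenvalue of $t-J\nabla^2$ is at most $t_-/4$. Surround it by a shell of width $2w$ on which $t_y\ge t_+/2$. This too has positive probability. Let $B$ be the core together with the inner half of the shell. Rescaling $\phi\to\phi/\sqrt g$ gives $\hbar=g$.

In both cases the constant $\beta$ in (2.3) diverges as $\hbar\to0$.

**The saddle point.** Let $\psi>0$ minimize $\frac12(\psi,(t-J\nabla^2)\psi)+u_*\sum\psi^4$ on $B$. It is a positive zero mode of $t-J\nabla^2+4u_*\psi^2$, so this operator is nonnegative. Testing it on the lowest mode of the core gives a site $x$ with $\psi_x\ge c$. In case (a) the core is $\{x\}$ itself. The maximum principle gives $\psi\le C$. Neither constant depends on $w$ or $\hbar$.

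Using $\phi_y\cdot\phi_z\le|\phi_y||\phi_z|$ and completing the square, we find

$$E_B(\phi)-E_B(\psi\hat n)\ge u_*(|\phi_x|^2-\psi_x^2)^2+U(\phi_x)-u_*|\phi_x|^4.\tag{2.5}$$

The right side vanishes only when $\phi_x$ is $\psi_x$ times an easy direction. Fix $e\in\mathcal E$. By (2.2), there are constants $\mu,\Delta>0$ such that it exceeds $\Delta$ whenever $|e\cdot\phi_x|\le2\mu$.

**Fluctuations.** Let $0\le\chi\le1$ be a smooth function of $e\cdot\phi_x$ that equals 1 on $[-\mu,\mu]$ and vanishes outside $[-2\mu,2\mu]$. Multiply the weight by $\exp(\theta\sum_\tau\chi_\tau)$, with $\theta$ fixed, and denote the new averages by $\langle\cdot\rangle_\theta$.

Put $a_y=\langle|\phi_{y\tau}|^2\rangle_\theta$. Integration by parts gives $\langle\phi_{y\tau}\cdot\partial\mathcal S/\partial\phi_{y\tau}\rangle_\theta\le C\hbar$. The damping term contributes a nonnegative amount by stationarity. Hence

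$$t_ya_y+\frac J2\sum_{z\sim y}(a_y-a_z)+4u_*a_y^2\le C\hbar.\tag{2.6}$$

Evaluate (2.6) at the maximum of $a_y/(1+|y-x|)$ in case (a), and of $a_y$ in case (b). This shows that the maximum is bounded by a constant. In the shell, (2.6) also gives $a_y\le q\max_{z\sim y}a_z+C\hbar$ with $q=dJ/(dJ+t_+/2)<1$. In case (b), iteration yields $a_z\le C(q^w+\hbar)$ on the outer boundary $\partial B$.

Now apply the Gibbs variational principle. As a trial measure, keep the distribution outside $B$, and inside $B$ take $\psi\hat n$ plus independent centered uniform noise of width $\hbar$. Since the $a_y$ are bounded on $B$, this loses at most $CN|B|\ln(1/\hbar)$ of entropy. Its damping energy in $B$ is $O(N|B|\hbar^2)$. Together with (2.5), this gives

$$\Delta\langle\chi\rangle_\theta\le\langle E_B\rangle_\theta-E_B(\psi\hat n)\le CJ\sum_{z\in\partial B}\sqrt{a_z}+C|B|\hbar\ln(1/\hbar).$$

In case (a) the right side tends to zero as $v\to\infty$, because the rescaled $J$ does. In case (b) it becomes small if we first take $w$ large and then $g$ small. We may thus assume $\langle\chi\rangle_\theta\le1/2$. Convexity in $\theta$ then gives

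$$P(|e\cdot\phi_{x\tau}|<\mu\text{ for all }\tau)\le e^{-\theta N}\big\langle e^{\theta\sum\chi_\tau}\big\rangle\le e^{-\theta N/2}.$$

Choose $\theta$ with $e^{-\theta/2}\le\epsilon_0$. Rule (S1), Lemma 1 with $\xi=1/2$, and cubic symmetry give

$$\langle|\phi^1_{x,I}|\rangle\ge\frac\mu{4\sqrt p}\qquad\text{for }|I|=L_k.\tag{2.7}$$

This holds for a positive density of sites $x$, uniformly in $k$, $N$ and $\Omega$.

**From frozen regions to magnetization.** Condition on $|\phi^1|$ and on all other components. The signs of $\phi^1$ then form an Ising ferromagnet, which has a Fortuin–Kasteleyn cluster representation [16]. Let $|\mathcal K|$ be the sum of $|\phi^1|$ over a cluster $\mathcal K$. Then

$$\ln\frac{Z(h)}{Z(0)}\ge\Big\langle\sum_{\mathcal K}\ln\cosh h|\mathcal K|\Big\rangle\ge\sum_{x,I}\big\langle\ln\cosh(hL_k\phi^1_{x,I})\big\rangle.$$

The first step is Jensen's inequality. For the second, split each cluster among the sets $\{x\}\times I$, use the superadditivity of $\ln\cosh$, and apply Jensen's inequality to the independent cluster signs.

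Finally use $\ln\cosh z\ge|z|-\ln2$ and (2.7), and let $k\to\infty$ after the thermodynamic limit. This proves (a) and (b).

For (c), condition on $\phi^2,\dots,\phi^p$. The remaining action is even in $\phi^1$ and has Hessian at least $t_-$. The Brascamp–Lieb variance bound [17] gives $\ln Z(h)/Z(0)\le h^2N|\Omega|/2t_-$, so $m=0$. ∎

## III. Renormalization of a weakly anisotropic rare region

### A. The freezing threshold

A rigid rare region is described by a unit vector $S_\tau\in\mathbb R^p$ with action

$$H=\frac\beta2Q(S)+\lambda\sum_\tau Y(S_\tau),\qquad Y(w)=\sum_a(w^a)^4-\frac{3|w|^4}{p+2}.\tag{3.1}$$

The damping $\beta$ is proportional to the volume of the region. The subtraction in $Y$ is constant on the sphere and makes $Y$ harmonic.

At zero temperature $\tau\in\mathbb Z$ and $K=\tau^{-2}$. The *frozen moment* $M$ is the largest value of $|\langle S_0\rangle|$ among stationary Gibbs states. The one-sided field derivative of the free energy is the largest value of $\langle S^1_0\rangle$ among these states [18]. It therefore lies between $M/\sqrt p$ and $M$.

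**Theorem 2.** *Let $p\ge2$ and*

$$\beta_*=\frac{p-1}{\pi^2}\ln\frac1{|\lambda|}.$$

*As $\lambda\to0$ with either sign,*

$$M^2=\max\{0,\,1-\beta_*/\beta\}+o(1)\tag{3.2}$$

*uniformly in $\beta$. Moreover, for each $\epsilon'>0$ and all sufficiently small $|\lambda|$, $M$ is exactly zero for $\beta\le(1-\epsilon')\beta_*$.*

The result has a simple interpretation. The squared moment falls linearly in the logarithm of the time scale, at the rate given by Kosterlitz's one-loop flow [19]. The anisotropy stops this flow at times of order $1/|\lambda|$, much as in two-dimensional magnets [20]. The proof does not assume this picture.

Put $\mathcal L=\ln(1/|\lambda|)$. Let $b$ be a power of 2 with $\ln b=\mathcal L^{1/4}+O(1)$, and set

$$\delta=\frac{\ln b}{\pi^2\beta}.$$

One renormalization step joins $b$ sub-blocks into a block $I$. We write $w_\tau$ for the average of $S$ on the sub-block containing $\tau$, and use a bar for the average over $I$. Define

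$$W=\bar S,\qquad\Sigma=\overline{(w-W)(w-W)^T},\qquad\sigma^2=\operatorname{tr}\Sigma=\overline{|w|^2}-|W|^2.$$

### B. Flow of the moment

Let $T$ run over the standard generators of rotations, so that $\sum_TT^TT=(p-1)\mathbb 1$. For a finitely supported function $f$, put $D=\sum_\tau f_\tau(TS_\tau)\cdot\partial/\partial S_\tau$.

Let $\mathcal C(\eta)$ be the class of Gibbs states, on $\mathbb Z$ or on a large $\mathbb Z_N$, of actions $H=\frac\beta2Q+\Psi$, where $\Psi$ is a sum of smooth local terms with $|D^2\Psi|\le\eta\sum f_\tau^2$ for all $D$. The states of (3.1) belong to $\mathcal C(C|\lambda|)$.

**Lemma 2.** *Fix a small $\epsilon>0$, and let $1/2\le\beta\le\mathcal L^2$. With a suitable $C=C(p)$, define $\rho_0=1$ and*

$$\rho_{j+1}=\max\Big\{\mathcal L^{-2},\ \rho_j-\min\big[\tfrac12\epsilon\rho_j,\ (1-C\sqrt\epsilon)(p-1)\delta\big]\Big\}.\tag{3.3}$$

*For large $\mathcal L$, every state in $\mathcal C(b^{-j})$ satisfies $P(|S_I|^2>\rho_j)\le\mathcal L^{-10}$ on every block of length $b^j$.*

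*Proof.* The case $j=0$ is trivial. Write $\rho=\rho_j$, take $I=\{1,\dots,L\}$ with $L=b^{j+1}$, and take a state in $\mathcal C(1/L)$.

Multiply its weight by $e^{\theta|W|^2}$ with $0\le\theta\le\mathcal L^9$. The new state lies in $\mathcal C(\mathcal L^{10}/L)\subset\mathcal C(b^{-j})$. Averages now refer to this state. The induction hypothesis gives

$$\langle|W|^2\rangle+\langle\sigma^2\rangle\le\rho+\mathcal L^{-10},\qquad\langle\sigma^2|W|^2\rangle\le\rho\langle\sigma^2\rangle+\mathcal L^{-10}.\tag{3.4}$$

Suppose $\langle|W|^2\rangle>(1-\epsilon)\rho$, so that $\langle\sigma^2\rangle\le2\epsilon\rho$. For integers $\mathcal L^{30}\le k\le b\mathcal L^{-30}$, let $\omega=\pi k/L$ and take $f_\tau=\sqrt2\sin\omega(\tau-\frac12)$ on $I$, with $f=0$ outside. Put

$$G_k=\overline{f(w-W)},\qquad A=G_k\cdot TW.$$

The sines are orthonormal, so $\sum_k|G_k|^2\le\sigma^2$. Integration by parts gives $\langle DA\rangle=\langle A\,DH\rangle$ and $\langle(DH)^2\rangle=\langle D^2H\rangle$. Hence the Bogoliubov inequality [21] holds:

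$$\Big(\sum_T\langle DA\rangle\Big)^2\le\sum_T\langle A^2\rangle\ \sum_T\langle D^2H\rangle.\tag{3.5}$$

We estimate its three sums. First,

$$\sum_TA^2=|G_k|^2|W|^2-(G_k\cdot W)^2\le|G_k|^2|W|^2.\tag{3.6}$$

Second, both $\bar f$ and the variation of $f$ on a sub-block are $O(\mathcal L^{-30})$. Up to errors of this size, $DW=TG_k$ and $DG_k=T\,\overline{f^2w}=TW+O(\sigma)$. Thus

$$\sum_T\langle DA\rangle\ge(p-1)\langle|W|^2\rangle-C\langle\sigma|W|+\sigma^2\rangle-C\mathcal L^{-30}\ge(1-C\sqrt\epsilon)(p-1)\rho.$$

Third,

$$\sum_TD^2H=(p-1)\beta\sum_{\tau<\tau'}K(\tau-\tau')(f_\tau-f_{\tau'})^2\,S_\tau\cdot S_{\tau'}+O(\mathcal L^{10}).$$

Pairs that leave $I$, and periodic images, contribute $O(\ln k)$ to the sum over times. Inside $I$ the kernel is $\kappa=(f_\tau-f_{\tau'})^2/(\tau-\tau')^2$. Extend the sine to the real line. Then $\kappa$ and $|\nabla\kappa|/\omega$ are bounded by $C\min\{\omega^2,(\tau-\tau')^{-2}\}$. Replacing $S$ by $w$ and adding the diagonal terms therefore costs $O(k^2/b)$. Furthermore,

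$$\int\kappa\,d\tau'=4\int_0^\infty\frac{\sin^2\!\varphi\,(1-\cos\omega z)^2+\cos^2\!\varphi\,\sin^2\omega z}{z^2}\,dz=2\pi\omega,$$

where $\varphi=\omega(\tau-\frac12)$. The row sums of $\kappa$ are thus at most $2\pi\omega+O(\omega^2)$. Using $2w\cdot w'\le|w|^2+|w'|^2$, we obtain

$$\sum_T\langle D^2H\rangle\le(p-1)\pi^2\beta k\,(\rho+C\mathcal L^{-10}).$$

Insert these estimates in (3.5) and sum over $k$. Since $\sum1/k=(1-o(1))\ln b$,

$$\langle\sigma^2|W|^2\rangle\ge(1-C\sqrt\epsilon)(p-1)\delta\rho.$$

Combining this with (3.4), and including the case $\langle|W|^2\rangle\le(1-\epsilon)\rho$, gives

$$\langle|W|^2\rangle\le\rho':=\rho-\min[\epsilon\rho,(1-C\sqrt\epsilon)(p-1)\delta]+C\mathcal L^{-8}.$$

This holds for every $\theta\le\mathcal L^9$. Integrating over $\theta$ shows that the original state obeys $\langle e^{\theta|W|^2}\rangle\le e^{\theta\rho'}$. Hence $P(|W|^2>\rho'+\mathcal L^{-5})\le e^{-\mathcal L^4}$. After enlarging the constant in (3.3), $\rho'+\mathcal L^{-5}\le\rho_{j+1}$. ∎

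To pass from a small moment to a vanishing one we need Thouless's inequality [22], proved for Ising spins in Ref. [12]. For completeness we derive the version needed here by an entropy–energy argument in the manner of Simon and Sokal [23].

**Lemma 3.** *Either $M=0$ or $2\beta M^2\ge1$.*

*Proof.* Take an ergodic Gibbs state $\nu$ with $\langle S_0\rangle=Me$, $|e|=1$ and $M>0$. For $0<i\le L$ and $2L<j\le3L$, let $\nu_{ij}$ be its image under reversal of the spins in $(i,j]$. The relative entropy equals the mean cost of the reversal:

$$\operatorname{Ent}(\nu_{ij}|\nu)=4\beta\sum_{n\ge1}\frac{\min(n,j-i)}{n^2}\langle S_0\cdot S_n\rangle=(4\beta M^2+o(1))\ln L.$$

Let $F_{ij}$ be the event that the partial sums of $e\cdot S$ first attain their maximum on $[0,2L]$ within distance $R$ of $i$, and their minimum on $[L,3L]$ within distance $R$ of $j$. By the ergodic theorem, $\nu_{ij}(F_{ij})\ge1-\epsilon$ for some $R$ independent of $L,i,j$.

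A configuration belongs to at most $(2R+1)^2$ of these events. So $\nu(F_{ij})\le(2R+1)^2/L^2$ for some pair. For this pair,

$$\operatorname{Ent}(\nu_{ij}|\nu)\ge\nu_{ij}(F_{ij})\ln\frac1{\nu(F_{ij})}-\ln2\ge2(1-\epsilon)\ln L-O(1).$$

Let $L\to\infty$ and then $\epsilon\to0$. ∎

**Upper bounds in Theorem 2.** If $\beta<1/2$, Lemma 3 gives $M=0$. If $\beta>\mathcal L^2$, the bound $M\le1$ suffices. Otherwise Lemma 2 applies for $n=\mathcal L/\ln b+O(1)$ steps, and

$$M^2\le\rho_n+\mathcal L^{-10},\qquad(p-1)n\delta=(1+o(1))\beta_*/\beta.$$

For $\beta\ge\beta_*/2$ we have $\delta\to0$, and (3.3) gives the upper bound in (3.2).

For $\beta\le(1-\epsilon')\beta_*$, choose $C\sqrt\epsilon\ll\epsilon'$. Before $\rho_j$ reaches $\mathcal L^{-2}$, the second entry of the minimum in (3.3) is used at most $(1-\epsilon'/2)n$ times. The first is used $O(\epsilon^{-1}\ln\mathcal L)=o(n)$ times. Hence $\rho_n=\mathcal L^{-2}$ and $2\beta M^2<1$, so $M=0$.

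### C. Flow of the anisotropy

For the lower bound it suffices to treat sequences with $\lambda\to0$ and $1-\beta_*/\beta\to r^2>0$. We always take $N\to\infty$ first. Let $\langle\cdot\rangle_0$ denote the isotropic periodic state.

Choose a block length $\ell$ with $|\lambda|\ell$ bounded above and below. On blocks of this length define

$$R_I=\big[Y(S)_I-aY(S_I)\big]^2+\big[|S_I|^2-r^2\big]^2,\qquad a=r^{12/(p-1)}.\tag{3.7}$$

Here $Y(S)_I$ is the block average of $Y(S_\tau)$. When $R_I$ is small, the block acts as a single spin of length $r$ with anisotropy $aY$.

**Lemma 4.** *For fixed $\theta,\epsilon>0$ and sufficiently small $|\lambda|$,*

$$\big\langle e^{\theta\sum_IR_I}\big\rangle_0\le e^{\theta\epsilon N/\ell}.\tag{3.8}$$

*Proof.* Let $\nu$ be the isotropic state multiplied by $e^{\theta\sum R_I}$ and normalized. Write $\langle\!\langle\cdot\rangle\!\rangle$ for its expectation averaged over block positions. By convexity in $\theta$, it suffices to show $\langle\!\langle R\rangle\!\rangle\to0$.

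Let $n$ be the largest integer with $b^{n+1}\le\ell$. Then $\nu\in\mathcal C(C/\ell)\subset\mathcal C(b^{-n})$. The density of $\nu$ is at most $e^{CN/\ell}$, so Jensen's inequality gives, for any $F$,

$$\langle F\rangle_\nu\le CN/\ell+\ln\langle e^F\rangle_0.\tag{3.9}$$

*Step 1: fluctuations in one step.* Consider blocks of length $L\le\ell$, each divided into $B\in[b,b^2]$ sub-blocks. Put $\delta_B=\ln B/\pi^2\beta$. We claim that, for each fixed $\xi>0$,

$$\big\langle\!\big\langle(\|\Sigma\|-\delta_B)_+\big\rangle\!\big\rangle=o(\delta_B),\qquad\big\langle\!\big\langle\mathbf 1\{\max_I|w-W|>\xi\}\big\rangle\!\big\rangle=o(1).\tag{3.10}$$

Let $\Pi$ be an orthogonal projection that annihilates constants, and let $\mathcal A=\Pi(\beta Q)^{-1}\Pi$. Integrating (2.3) over a Gaussian source gives, for $\vartheta\|\mathcal A\|\le1/4$,

$$\big\langle e^{\vartheta\|\Pi S\|^2}\big\rangle_0\le\det(1-2\vartheta\mathcal A)^{-1/2}\le e^{\vartheta(1+2\vartheta\|\mathcal A\|)\operatorname{tr}\mathcal A}.\tag{3.11}$$

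Select some of the blocks, and a unit vector $e_I$ for each. Let $\Pi S=e_I\,[e_I\cdot(w-W)]$ on the selected blocks, and zero elsewhere. Since $\sum_{\tau\in I}|f_\tau-f_I|^2\le LQ_I(f)$, we have $\|\mathcal A\|\le L/\beta$. With $\chi_L=\sin(L\omega/2)/[L\sin(\omega/2)]$, each selected block contributes

$$\frac L{\pi\beta}\int_0^\pi\frac{\chi_{L/B}^2-\chi_L^2}{\hat Q(\omega)}\,d\omega=L\,[\delta_B+O(1/\beta)]$$

to $\operatorname{tr}\mathcal A$.

Take $\vartheta=\xi\beta/L$ with $\xi\le1/4$. Sum (3.11) over all selections, with the $e_I$ drawn from a finite $\xi$-net, and apply (3.9). The result is

$$\Big\langle\!\Big\langle\Big(\max_{e\in\rm net}e\cdot\Sigma e-(1+2\xi)(\delta_B+C/\beta)\Big)_+\Big\rangle\!\Big\rangle\le\frac{C_\xi}\beta=o(\delta_B).$$

The maximum is at least $(1-2\xi)\|\Sigma\|$. Since $\xi$ is arbitrary, the first claim follows.

For the second claim, telescope $w-W$ over nested dyadic intervals. Each component is then a functional with $Z^2\le(\log_2B)Q_I$. By (S3), the events in question are sparse in the isotropic state with parameter $2pB\exp(-c\beta\xi^2/\ln B)$. This tends to zero because $\ln^2B=o(\beta)$. Apply (3.9) to a large multiple of the number of such events.

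*Step 2: a flow equation.* Put $l_j=j\delta$ and $r_l^2=1-(p-1)l$, so that $r_{l_n}\to r$. By (3.10) we may replace $\Sigma$ by $\Sigma\min(1,\delta/\|\Sigma\|)$, and so assume $0\le\Sigma\le\delta$. For any $C^2$ function $\Phi$, Taylor's formula and (3.10) give

$$\overline{\Phi(w,l_j)}-\Phi(W,l_{j+1})=\tfrac12\operatorname{tr}(\Sigma\Phi'')-\delta\,\partial_l\Phi+o(\delta).\tag{3.12}$$

Here $w$ and $W$ are averages on lengths $b^j$ and $b^{j+1}$, and the derivatives are taken at $(W,l_{j+1})$. The error is meant in $\langle\!\langle|\cdot|\rangle\!\rangle$ and is uniform in $j<n$. Since $n\delta\le1$, the errors sum to $o(1)$.

*Step 3: the length of the moment.* Let $y=r_l^2-|W|^2$, $\hat W=W/|W|$ and $\Sigma_\parallel=\hat W\cdot\Sigma\hat W$. Then $\operatorname{tr}\Sigma\le(p-1)\delta+\Sigma_\parallel$. For $\Phi=F(y)$, the main term in (3.12) is

$$F'(y)\,[(p-1)\delta-\operatorname{tr}\Sigma]+2F''(y)|W|^2\Sigma_\parallel.\tag{3.13}$$

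For $F=y_+^3$ this is at least $3\Sigma_\parallel y_+(4|W|^2-y)$. That expression is negative only if $y>4r_l^2/5$, so it is at least $-C\delta y_+^3$. Since $y=0$ at $j=0$, Gronwall's inequality gives $\langle\!\langle y_+^3\rangle\!\rangle\to0$.

Lemma 2 controls the negative part of $y$, which is trivially small if $\beta>\mathcal L^2$. Hence $\langle\!\langle|y|\rangle\!\rangle\to0$ uniformly in $j\le n$.

*Step 4: the fluctuations are transverse.* Sum (3.12) over $j$ with $F=y^2$, and then with $F=y$. By Step 3, this gives

$$\sum_j\langle\!\langle\Sigma_\parallel\rangle\!\rangle\to0,\qquad\sum_j\langle\!\langle(p-1)\delta-\operatorname{tr}\Sigma\rangle\!\rangle\to0.$$

Let $P_\perp=1-\hat W\hat W^T$. The matrix $\delta P_\perp-P_\perp\Sigma P_\perp$ is nonnegative and has trace $(p-1)\delta-\operatorname{tr}\Sigma+\Sigma_\parallel$. The mixed components of $\Sigma$ are bounded by $(\delta\Sigma_\parallel)^{1/2}$. Therefore

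$$\sum_j\langle\!\langle\|\Sigma-\delta P_\perp\|\rangle\!\rangle\to0.$$

The same tangential motion appears in the stochastic representation of curvature flow [24].

*Step 5: the anisotropy.* Take $\Phi=r_l^{12/(p-1)}Y(w)$ in (3.12), and replace $\Sigma$ by $\delta P_\perp$. Since $Y$ is harmonic and homogeneous of degree four, $\operatorname{tr}(P_\perp Y'')=-12Y/|W|^2$. The main term becomes

$$6\delta\,r_l^{12/(p-1)}\,Y(W)\,\big(r_l^{-2}-|W|^{-2}\big)=O(\delta|y|).$$

Summing over $j$ shows that $Y(S)_I-aY(S_I)\to0$ in mean on blocks of length $b^n$. By (3.10), the last step from $b^n$ to $\ell$ changes the block average by $o(1)$ in mean. Together with Step 3, this proves $\langle\!\langle R\rangle\!\rangle\to0$. ∎

### D. Pinning and freezing

Put $V_I=\operatorname{sgn}(\lambda)Y(S)_I$ and $\Gamma=|\lambda|\ell$. The anisotropic state is the isotropic one multiplied by $e^{-\Gamma\sum V_I}$. Call a block *unpinned* if $S_I$ is farther than $\xi$ from every point $r\hat n$.

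**Lemma 5.** *Given $r,a\in(0,1]$ and $\xi,\epsilon_0>0$, there are $\epsilon,C_1,\Gamma_0>0$ with the following property. If $\Gamma\ge\Gamma_0$ and (3.8) holds with $\theta=C_1\Gamma$, then unpinned blocks are $\epsilon_0$-sparse in the anisotropic state.*

*Proof.* Let $V_0=\operatorname{sgn}(\lambda)\,aY(r\hat n)$. By compactness there are $\Delta,C_1>0$ such that every unpinned block has $V_I\ge V_0+\Delta-C_1R_I$. Thus (3.8) gives

$$\Big\langle\prod_I\mathbf 1_{\rm unpinned}\,e^{-\Gamma V_I}\Big\rangle_0^{\ell/N}\le e^{-\Gamma(V_0+\Delta-C_1\epsilon)}.$$

In the isotropic state the direction of $S_I$ is uniformly distributed, and (3.8) implies $\langle R_I\rangle_0\le\epsilon$. For small $\epsilon$, the event $V_I\le V_0+\Delta/2$ therefore has probability at least some $c>0$ independent of $\Gamma$. The chessboard estimate then bounds the normalization from below:

$$\Big\langle\prod_Ie^{-\Gamma V_I}\Big\rangle_0^{\ell/N}\ge\langle e^{-\Gamma V_I}\rangle_0\ge c\,e^{-\Gamma(V_0+\Delta/2)}.$$

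For $C_1\epsilon\le\Delta/4$, the ratio of the two expressions is at most $e^{-\Gamma\Delta/4}/c$. Choose $\Gamma_0$ large and apply (S1). ∎

**Lower bound in Theorem 2.** Choose $\ell$ with $\Gamma_0\le|\lambda|\ell<2\Gamma_0$. Lemmas 4 and 5 allow us to apply Lemma 1 to $X=e\cdot S$ for every $e\in\mathcal E$, with $\mu=r/\sqrt p-\xi$. The condition $\beta\mu^2\ge C_0$ holds because $\beta\to\infty$.

By (2.2), $\langle|S_I|^2\rangle\ge p(1-\xi)^3\mu^2$ on arbitrarily long blocks. This bound passes to a limit of the periodic states, which is a stationary Gibbs state. Its ergodic decomposition gives $M^2\ge r^2-O(\xi)$. Since $\xi$ is arbitrary, Theorem 2 follows. ∎

### E. The order parameter of the diluted magnet

Occupy the sites of $\mathbb Z^d$ independently with probability $p_{\rm o}>0$, below the percolation threshold. Give each occupied site a rotor (3.1) with damping $\alpha$. Couple occupied neighbors by $\frac J2\sum_\tau|S_{x\tau}-S_{y\tau}|^2$. For $J=\infty$ each cluster is a rigid rare region.

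The probability that a site belongs to a cluster of $s$ sites is $e^{-\zeta s+o(s)}$, with $0<\zeta<\infty$ [25].

**Theorem 3.** *Let $p\ge2$. For $J=\infty$ and every $\alpha>0$,*

$$\lim_{\lambda\to0}\frac{\ln m}{\ln|\lambda|}=\frac{(p-1)\zeta}{\pi^2\alpha}.\tag{3.14}$$

*For every finite $J$, $m\le|\lambda|^{\zeta/(\pi^2\alpha)+o(1)}$. If $d\ge2$ and $\alpha J$ exceeds a constant depending only on $p$, there is also a finite $C'$ such that $m\ge|\lambda|^{C'}$ for small $|\lambda|$.*

*Proof.* The clusters are independent, so $m$ is the site average of their spontaneous magnetizations.

For $J=\infty$, a cluster of $s$ sites is the chain (3.1) with damping $\alpha s$ and anisotropy $s\lambda$. Put $s_*=(p-1)\mathcal L/\pi^2\alpha$. By Theorem 2, clusters with $s\le(1-\epsilon)s_*$ contribute nothing, and those with $s=\lceil(1+\epsilon)s_*\rceil$ have $M\ge c_\epsilon>0$. Hence

$$e^{-\zeta(1+\epsilon)s_*+o(\mathcal L)}\le m\le e^{-\zeta(1-\epsilon)s_*+o(\mathcal L)},$$

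which proves (3.14).

For finite $J$, regard $(S_{x\tau})_x/\sqrt s$ as one unit vector with damping $\beta=\alpha s$, and let $T$ rotate all sites together. The exchange term is invariant under $D$ and under spin reversal. The proofs of Lemmas 2 and 3 carry over, except that (3.6) becomes $\sum_TA^2\le(p-1)|G_k|^2|W|^2$. This replaces $(p-1)\delta$ by $\delta$ in (3.3). Clusters with $s\le(1-\epsilon)\mathcal L/\pi^2\alpha$ therefore do not freeze, which gives the upper bound.

For the lower bound, consider clusters that form a ring of even length $s$, the perimeter of a rectangle of width three. They have density at least $e^{-Cs}$. Take $\alpha s=C_2\mathcal L+O(1)$ and $\Gamma=s|\lambda|\ell\in[\Gamma_0,2\Gamma_0)$. Let block averages now include the average over the ring.

A ring is reflection positive in space as well as in time. Thus (3.11) holds with $\beta Q$ replaced by $\alpha Q-J\nabla^2$. Let $\Pi$ subtract the block average, so that $\|\Pi S\|^2=s\ell\sum_I(1-|S_I|^2)$. Separating zero from nonzero momenta gives

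$$\frac{\|\mathcal A\|}{s\ell}\le\frac1{\alpha s}+\frac{Cs}{J\ell}\to0,\qquad\frac{\operatorname{tr}\mathcal A}{sN}\le\frac{C\ln\ell}{\alpha s}+C\!\int_0^\pi\!\!\int_0^\pi\frac{dk\,d\omega}{\alpha\omega+Jk^2}\le\frac C{C_2}+\frac C{\sqrt{\alpha J}}.$$

Use (3.7) with $r=a=1$. Taylor's formula gives $R_I\le C(1-|S_I|^2)$. For large $C_2$ and $\alpha J$, (3.11) therefore implies (3.8) with the $\epsilon$ required by Lemma 5. Lemmas 5 and 1, applied to the ring average with $\beta=\alpha s$, bound the frozen moment away from zero. Hence $m\ge ce^{-Cs}\ge|\lambda|^{C'}$. ∎

## IV. Summary and conclusions

Cubic anisotropy freezes the rare regions of a Landau-damped antiferromagnet for every $p\ge2$. With Gaussian disorder the lattice model has no paramagnetic ground state, and hence no critical point between a paramagnet and an antiferromagnet. For $p<4$ this selects destruction of the transition among the possibilities left open in Ref. [3]. For $p>4$ it shows that the perturbative stability of the dirty cubic fixed point does not protect the transition. The result for bounded disorder shows that freezing does not depend on Gaussian tails.

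At weak anisotropy, the volume at which a region freezes grows only as $\ln(1/|\lambda|)$. The induced order parameter is therefore a power of $|\lambda|$. If one inserts the one-loop gap $e^{-\pi^2\alpha s/(p-1)}$ into the Griffiths analysis of Ref. [9], the exponent (3.14) equals the Griffiths exponent $d/z'$ of the isotropic magnet. This suggests that $m\sim|\lambda|^{d/z'}$ throughout the isotropic Griffiths phase, which we have not proved.

All results concern the action with a lattice cutoff. For bounded disorder we locate the onset of order only in the weak-coupling limit. The exact exponent is established for rigid clusters, with power-law bounds at finite exchange. We do not exclude further singularities inside the ordered phase. In particular, if the fluctuation-driven first-order transition of Ref. [3] survives Gaussian disorder, it must separate two ordered states.
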